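\documentclass[reqno]{amsart}
\usepackage{amssymb,esint,mathtools,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\supp}{supp}

\title[Pointwise coarsening with degenerate mobility]
{The Sharp Pointwise Coarsening Exponent for Cahn-Hilliard with Degenerate Mobility}
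\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kohn and Otto proved that the energy density of the deep quench Cahn-Hilliard equation with degenerate mobility decays no faster than $t^{-1/4}$ in a time-averaged sense. We show that the time average cannot be removed. For every $\epsilon>0$ and every large $T$, we construct a smooth solution that starts near the uniform critical mixture and has energy density at most $T^{-1/2+\epsilon}$ at time $T$. The exponent $1/2$ is \emph{optimal}. The solutions follow a porous medium equation backward in time. The main step is to invert the linearization along this unstable path with only a polynomial loss in the system size.
\end{abstract}

\maketitle

\section{Introduction}

The Cahn-Hilliard equation with degenerate mobility,
\begin{equation}\label{E:CH}
  m_t=\nabla\cdot\big((1-m^2)\nabla\mu\big),\qquad \mu=-\Delta m-m,
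\end{equation}
describes phase separation in a binary mixture after a deep quench. The pure phases are $m=\pm1$. The mobility vanishes there, so that at late stages mass moves along interfaces, and the formal sharp interface limit is surface diffusion \cite{CEN}. For the existence of weak solutions we refer to \cite{EG}. The scaling of surface diffusion suggests that the typical length grows like $t^{1/4}$ and that the energy per unit volume decays like $t^{-1/4}$.

Kohn and Otto \cite{KO} proved a one-sided, time-averaged form of this law, with constants independent of the system size. Their result was extended to other temperatures and concentrations in \cite{NS,NC}, and their method has been applied to many other models; see for instance \cite{KY,DP,ORS,EsG}. It is natural to ask whether the bound also holds at each large time. (See Otto's recollection in \cite{EK}, and \cite{OG} for a numerical study of the question for constant mobility.) Pointwise bounds were proved by Conlon \cite{Con} for the mean-field Lifshitz-Slyozov-Wagner model. For \eqref{E:CH} we know of no earlier proof or counterexample. We first review what the energy method gives and then show that its pointwise exponent cannot be improved.

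\subsection{The Kohn-Otto Bound and Our Result}

We consider smooth, spatially periodic solutions on $\R^d$ with $|m|<1$ and mean zero, and we write $\fint$ for the average over a period cell. The energy, dissipation, and length scale are
\begin{gather*}
  E:=\fint\tfrac12\big(|\nabla m|^2+1-m^2\big),\qquad
  D:=\fint(1-m^2)|\nabla\mu|^2,\\
  L:=\sup\Big\{\fint m\zeta\colon \zeta\text{ periodic},\ |\nabla\zeta|\le1\Big\}.
\end{gather*}
We denote the initial values by $E_0$ and $L_0$. The following is essentially contained in \cite{KO}, where the energy is assumed to be small. We include the proof to show that smallness is not needed; see also \cite{NC}.

\begin{proposition}[Kohn-Otto]\label{P:KO}
There is $c>0$, depending only on $d$, such that every solution on $[0,T]$ satisfies
\begin{equation}\label{E:AVG}
  \frac1T\int_0^TE^3\,dt\ge c\,\big(T^{-1/4}\big)^3\qquad\text{if } T\ge(1+L_0)^4,
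\end{equation}
as well as
\begin{equation}\label{E:PW}
  L(T)\le L_0+E_0T^{1/2},\qquad E(T)\ge\frac{c}{1+L_0+E_0T^{1/2}}.
\end{equation}
\end{proposition}

\begin{proof}
Everything follows from the three relations
\begin{equation}\label{E:THREE}
  \dot E=-D,\qquad L(T)\le L_0+\int_0^T\sqrt{2ED}\,dt,\qquad E\,(1+L)\ge c.
\end{equation}
The first is the gradient flow identity. The second follows by testing \eqref{E:CH} with $\zeta$ and using the Cauchy-Schwarz inequality. For the third, let $\Phi:=\int_0^m\sqrt{1-z^2}\,dz$, so that $\fint|\nabla\Phi|\le E$ and $m\Phi\ge\frac\pi4m^2$. Comparing $\Phi$ with its mollification on scale $R$, we find
\[
  \tfrac\pi4(1-2E)\le\fint m\Phi\le RE+CL/R,
\]
and we choose $R=4C(1+L)$.

Since $\int_0^T2ED\,dt\le E_0^2$, the relations \eqref{E:THREE} imply \eqref{E:PW}. Now let $J:=\int_0^TE^3\,dt$. From $\int_0^TD/E^2\,dt\le1/E(T)$ we obtain
\[
  c/E(T)\le1+L_0+\big(2J/E(T)\big)^{1/2}.
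\]
Hence $E(T)\ge c/(2+2L_0)$ or $JE(T)\ge c^2/8$. In either case, $J\ge TE(T)^3$ yields \eqref{E:AVG}.
\end{proof}

The exponent in \eqref{E:PW} is twice the one predicted by scaling. Our result is that it is nevertheless the correct one.

\begin{theorem}[Fast coarsening]\label{T:MAIN}
For every $\epsilon\in(0,\frac14)$ there exists $T_\epsilon$ with the following property. For every $T\ge T_\epsilon$ and $d\ge1$ there is a smooth periodic solution of \eqref{E:CH} on $\R^d\times[0,T]$, with mean zero and $|m|<1$, such that
\begin{equation}\label{E:START}
  E_0\le\tfrac12+\epsilon,\qquad L_0\le\epsilon,\qquad |m|\le\epsilon\quad\text{for }t\le(1-\epsilon)T,
\end{equation}
and
\begin{equation}\label{E:END}
  E(T)\le T^{-\frac12+\epsilon},\qquad L(T)\ge T^{\frac12-\epsilon}.
\end{equation}
\end{theorem}

The proof is completed in Section~\ref{S:PROOF}. Together with \eqref{E:PW}, the theorem gives the following.

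\begin{corollary}[Sharp exponent]
Let $\gamma>0$. There exist $c,C>0$ such that $E(T)\ge cT^{-\gamma}$ for all solutions with $E_0,L_0\le1$ and all $T\ge C$ if and only if $\gamma\ge\frac12$. In particular, the pointwise version of \eqref{E:AVG} is false in every dimension.
\end{corollary}

\begin{remark}[Scope]
Our solutions never reach the pure phases, so the result does not depend on a notion of weak solution. Their period is of order $T^{1/2}/\log T$. It has to grow with $T$, because $E$ is bounded below on a fixed torus. The data are small but specially chosen perturbations of $m\equiv0$, and we make no claim about typical data. Since $m\equiv0$ has energy $\frac12$, the theorem also does not decide whether a pointwise bound holds under the additional assumption that $E_0$ is small.
\end{remark}

\subsection{Problem formulation}\label{S:FORM}

Our solutions depend on one space variable $x$. We reverse time, calling the new variable $\tau$, and write $m=V_x$. It then suffices to solve
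\begin{equation}\label{E:R}
  \cR(V):=V_\tau-(1-V_x^2)BV=0,\qquad B:=\partial_x^2+\partial_x^4 .
\end{equation}
If the fourth derivative is dropped, then $n=V_x$ solves the porous medium type equation $n_\tau=((1-n^2)n_x)_x$. This equation mixes a pattern of size $\ell$ in a time of order $\ell^2$, up to logarithms. In the original time direction, this is the behavior we want. Time reversal was used to construct special solutions of a discrete coarsening model by Helmers, Niethammer, and Vel\'azquez \cite{HNV} and by Eichenberg \cite{Ei}. There the reversed equation is parabolic. Equation \eqref{E:R}, on the other hand, is ill-posed in $\tau$, and we face two difficulties.

The first is that $n$ has fronts, across which the mobility changes by a large factor. The neglected term is small only if the foot of the front is wide. Heuristically, a front entering a region where $1-n=\sigma$ has a foot of width $\sigma\sqrt\tau$. For constant $\sigma$ one must therefore start from an interface of width at least $1/\sigma$. The energy density is then $\sigma+1/(\sigma\ell)\ge\ell^{-1/2}$, which is exactly the Kohn-Otto rate. We use instead a tail $\sigma\sim w/x$ with $w=\ell^\epsilon$. In Section~\ref{S:LIMIT} we identify the local length scale of the resulting solution and correct it to arbitrary order.

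The second difficulty is to find an exact solution nearby. A perturbation with wave number $\xi$ grows in $t$ at the rate $(1-m^2)(\xi^2-\xi^4)$, so the initial value problem loses exponentially. We therefore impose no condition in time and solve the linearized equation by duality, as in the theory of local solvability \cite[Chapter~26]{Ho}. The required estimate is proved in Section~\ref{S:LIN}. Its delicate part concerns the neutral wave numbers $\xi=\pm1$, where the equation reduces to a Cauchy-Riemann system. The use of high order approximate solutions to compensate for a lossy linear estimate is familiar from the work of Grenier \cite{Gr}.

\begin{notation}[Parameters, symmetry]
We fix $\epsilon\in(0,\frac14)$. Given a large $T$, we choose $\ell\in\pi\mathbb N$ with $\ell^2\Lambda^2\le T\le2\ell^2\Lambda^2$, where
\[
  \Lambda:=\log\ell,\qquad w:=\ell^\epsilon,\qquad \kappa:=\Lambda/w,\qquad I:=[0,T+4].
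\]
Constants $c,C,C_k$ may depend on $\epsilon$ but never on $\ell$ or $T$. All statements are made for sufficiently large $\ell$. Note that $\kappa\Lambda^k\to0$ for every $k$. We denote by $\cS$ the class of real functions on $\R\times I$ that are even about $x=0$ and odd about $x=\ell$. They are $4\ell$-periodic, and $\cR$ preserves $\cS$.
\end{notation}

\section{The Time-Reversed Limit Equation}\label{S:LIMIT}

Let $n$ be the solution of
\begin{equation}\label{E:PME}
  n_\tau=\big((1-n^2)n_x\big)_x,\qquad
  n(x,0)=\frac2\pi\arctan\Big(\frac\ell w\sin\frac{\pi x}{2\ell}\Big).
\end{equation}
Since $\max|n(\cdot,0)|<1$, the problem is uniformly parabolic and $n$ is smooth \cite{LSU}. It is odd about $0$ and even about $\ell$. On $[0,\ell]$ the datum is concave, its maximal slope is $1/w$, and
\begin{equation}\label{E:DATA}
  \frac{cw}{w+x}\le1-n(x,0)\le\frac{Cw}{w+x},\qquad
  |\partial_x^kn(x,0)|\le\frac{C_kw}{(w+x)^{k+1}}\quad(k\ge1).
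\end{equation}

\subsection{The Local Length Scale}

We write $M:=1-n^2$, $s:=n_x$, and $r:=(w^2+4\tau)^{1/2}$. For $x\in[0,\ell]$ we define
\[
  y:=\int_0^x\frac{dx'}{M},\qquad Y:=y+r,\qquad \lambda:=\frac{MY}{\Lambda},
\]
and we extend these three functions to $\R$ by even reflection about $0$ and $\ell$. We will see that $n$ varies on the length scale $\lambda$.

\begin{lemma}[Shape]\label{L:SHAPE}
On $[0,\ell]\times I$ we have $n\ge0$, $0\le s\le1/r$, $s_x\le0$, and $n_\tau\le0$. On $\R\times I$ we have
\begin{gather}
  M\ge\ell^{-1},\qquad w\le Y\le\ell^2,\qquad \lambda^{-1}\le C\kappa,\label{E:SIZE}\\
  |s|\le\frac{2\Lambda}{Y},\qquad |(\log M)_x|\le\frac4\lambda,\qquad
  |(\log Y)_x|\le\frac1\lambda,\qquad|\lambda_x|\le5.\label{E:LIP}
\end{gather}
\end{lemma}

\begin{proof}
The functions $s$ and $u:=s_x$ satisfy
\[
  s_\tau=Ms_{xx}-6nss_x-2s^3,\qquad u_\tau=Mu_{xx}-8nsu_x-(12s^2+6nu)u .
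\]
Since $1/r$ solves the first equation, $s\le1/r$. By symmetry, $u(0,\tau)=u_x(\ell,\tau)=0$, so the maximum principle gives $u\le0$ on $[0,\ell]$. From $s(\ell,\tau)=n(0,\tau)=0$ we obtain $s\ge0$ and $n\ge0$, and then $n_\tau=Mu-2ns^2\le0$.

Hence $M$ is nondecreasing in $\tau$, and $M\ge cw/(w+x)$ by \eqref{E:DATA}. Together with $Y\ge x+w$ and $r\le C\ell\Lambda$, this gives \eqref{E:SIZE}. Since $s$ is nonincreasing in $x$,
\begin{equation}\label{E:ARTANH}
  sy\le\int_0^x\frac sM\,dx'=\artanh n\le\min\{\Lambda,y/r\}.
\end{equation}
Thus $sY\le2\Lambda$. The rest of \eqref{E:LIP} follows from $M_x=-2ns$ and $|Y_x|=1/M$.
\end{proof}

\begin{notation}
For a smooth function $f$ and a positive function $G$, we write $f=\cO(G)$ if $|\partial_x^kf|\le C_kG\lambda^{-k}$ on $\R\times I$ for \emph{every} $k\ge0$. Thus $\cO(G)\cO(G')=\cO(GG')$ and $\partial_x\cO(G)=\cO(G/\lambda)$.
\end{notation}

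We use cylinders adapted to the diffusivity, as in the method of intrinsic scaling \cite{DB}. Given a point $(x_*,\tau_*)$, we mark values at this point by a star and set, with $\theta:=1/100$,
\[
  Z:=\big\{(x,\tau)\colon |x-x_*|\le\theta\lambda_*,\ \ 0\le\tau_*-\tau\le\theta^3\lambda_*^2/M_*,\ \ \tau\ge0\big\}.
\]

\begin{lemma}[Regularity]\label{L:REG}
On $Z$ we have $|M-M_*|\le M_*/2$ and $\lambda\ge\lambda_*/4$. Moreover, for every fixed $q\in\R$,
\begin{equation}\label{E:REG}
  s=\cO(M/\lambda),\quad M^q=\cO(M^q),\quad M_\tau=\cO(M^2/\lambda^2),\quad|Y_\tau|\le C\kappa\Lambda^2.
\end{equation}
\end{lemma}

\begin{proof}
We proceed in two steps.

\medskip
\textbf{Step~1.} On the top of $Z$, \eqref{E:LIP} gives $\lambda\ge\lambda_*/2$, and therefore $M\le3M_*$ and $Y\ge\frac45Y_*$. At earlier times in $Z$, the function $M$ is smaller, $y$ is larger, and $r$ is smaller by at most $2(\tau_*-\tau)^{1/2}\le2\theta^{3/2}Y_*$. Consequently,
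\[
  Y\ge Y_*/2,\qquad|s|\le4M_*/\lambda_*,\qquad|Ms|\le12M_*^2/\lambda_*\qquad\text{on }Z.
\]
By the second bound, $n$ differs from its average over a time slice of $Z$ by at most $8\theta M_*$. By the third bound and \eqref{E:PME}, this average changes by at most $12\theta^2M_*$. Hence $|n-n_*|\le18\theta M_*$, which proves the first assertion.

\medskip
\textbf{Step~2.} In the variables
\begin{equation}\label{E:SCALE}
  \tilde x=(x-x_*)/\lambda_*,\qquad\tilde\tau=M_*(\tau-\tau_*)/\lambda_*^2,
\end{equation}
the bounded function $\tilde n:=(n-n_*)/M_*$ solves
\[
  \tilde n_{\tilde\tau}=\big((1-2n_*\tilde n-M_*\tilde n^2)\tilde n_{\tilde x}\big)_{\tilde x},
\]
with a diffusivity between $\frac12$ and $\frac32$. Suppose that $Z$ reaches $\tau=0$. On $[0,\ell]$ we have $My\le x$, hence $\lambda(x,0)\le w+x$. By \eqref{E:DATA} and Step~1, all derivatives of $\tilde n$ on the base of $Z$ are then uniformly bounded. The classical local estimates for uniformly parabolic equations \cite{LSU}, in the interior or up to the initial time, now give $|\partial_x^kn|\le C_kM_*\lambda_*^{-k}$ at $(x_*,\tau_*)$ for all $k\ge1$.

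This implies the first three statements in \eqref{E:REG}, since $M_\tau=-2n(Ms)_x$. Finally,
\[
  |y_\tau|\le C\int_0^\ell\frac{dx}{\lambda^2}\le C\kappa\Lambda\int_0^\ell\frac{Y_x}{Y}\,dx\le C\kappa\Lambda^2,
  \qquad r_\tau=\frac2r\le\frac2w.\qedhere
\]
\end{proof}

\subsection{Approximate Solutions}

The linearization of the integrated form of \eqref{E:PME} is
\[
  \cA v:=v_\tau-(Mv_x)_x .
\]
Its local time scale $\lambda^2/M$ can be much shorter than $T$. Nevertheless, $\cA$ can be inverted on all of $I$ with only a logarithmic loss.

\begin{lemma}\label{L:BARRIER}
Let $F\in\cS$ satisfy $F=\cO(AM^2/\lambda^2)$ for a number $A>0$. Then the solution $v\in\cS$ of $\cA v=F$, $v(\cdot,0)=0$, satisfies $v=\cO(A\Lambda^3M)$.
\end{lemma}

\begin{proof}
\textbf{Step~1.} We construct a supersolution on $[0,\ell]\times I$. The function $p:=1-n$ satisfies $\cA p=0$ and $p\le M\le2p$. Let
\[
  h_1:=p\log(\ell^2/Y),\qquad h_2:=p(1-\log p),\qquad h_3:=p\log(r^2/w^2).
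\]
These functions are nonnegative, nonincreasing in $x$, and bounded by $C\Lambda M$. We compute $\cA h_2=Ms^2/p\ge s^2$, $\cA h_3=4p/r^2$, and
\[
  \cA h_1=-\frac{py_\tau}{Y}-\frac{2p}{rY}-\frac{p}{MY^2}-\frac{2s}{Y}.
\]
Only the first term has a good sign. Integrating by parts in $y_\tau=\int_0^x2nM^{-2}(Ms)_x\,dx'$, we find
\[
  -y_\tau=\int_0^x(2+6n^2)\frac{s^2}{M^2}\,dx'-\frac{2ns}{M}.
\]
By the Cauchy-Schwarz inequality,
\[
  \frac{n^2}{M}=\Big(\int_0^x\frac{s}{M^{3/2}}\,dx'\Big)^2\le Y\int_0^x\frac{s^2}{M^2}\,dx'.
\]
Therefore $-y_\tau\ge2n^2/(MY)-2s/M$. Using $2n^2-1=1-2M$ and $Y\ge r$, we conclude that
\[
  \cA h_1\ge\frac pM\,\frac{1-2M}{Y^2}-\frac{4s}{Y}-\frac{2p}{r^2}
  \ge\frac1{4Y^2}-16s^2-\frac{4p}{r^2}.
\]
Thus $h:=h_1+16h_2+h_3$ satisfies $\cA h\ge1/(4Y^2)$.

\medskip
\textbf{Step~2.} We have $|F|\le CA\Lambda^2/Y^2$. Moreover, $v_x=0\ge h_x$ at $x=0$ and $v=0\le h$ at $x=\ell$. The comparison principle gives $|v|\le CA\Lambda^2h\le CA\Lambda^3M$.

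Now consider $v/(A\Lambda^3M_*)$ on $Z$ in the variables \eqref{E:SCALE}. By Lemma~\ref{L:REG}, it is a bounded solution of a uniformly parabolic linear equation whose coefficient and right-hand side have bounded spatial derivatives of all orders. It vanishes at $\tau=0$. Local energy estimates for the differentiated equation bound its spatial derivatives at $(x_*,\tau_*)$, which is the claim.
\end{proof}

Let $U_0(x,\tau):=\int_\ell^xn\,dx'$. Then $U_0\in\cS$ and $\cA U_0=0$.

\begin{proposition}[Approximate solution]\label{P:APPROX}
There is a smooth $U\in\cS$ with
\[
  U-U_0=\cO(\kappa\Lambda^3M)\qquad\text{and}\qquad|\cR(U)|\le\ell^{-21}.
\]
\end{proposition}

\begin{proof}
Let $\delta:=\kappa\Lambda^3$. We construct $U_j\in\cS$ with
\[
  U_j-U_0=\cO(\delta M),\qquad\cR(U_j)=\cO(\kappa\delta^jM^2/\lambda^2).
\]
This holds for $j=0$, because $\cR(U_0)=-Ms_{xx}=\cO(M^2/\lambda^3)$. Given $U_j$, solve $\cA v=-\cR(U_j)$ as in Lemma~\ref{L:BARRIER}, so that $v=\cO(\delta^{j+1}M)$, and set $U_{j+1}:=U_j+v$. Write $n_j:=\partial_xU_j$. Since $\cA v=v_\tau-Mv_{xx}+2nsv_x$, we have
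\[
  \cR(U_{j+1})=-(1-n_{j+1}^2)v_{xxxx}+(n_{j+1}^2-n^2)v_{xx}
  +\big((n_j+n_{j+1})BU_j-2ns\big)v_x .
\]
Both $n_j-n$ and $n_{j+1}-n$ are $\cO(M/\lambda)$, and $BU_j-s=\cO(M/\lambda^2)$. The three coefficients are therefore $\cO(M)$, $\cO(M/\lambda)$, and $\cO(M/\lambda^2)$. Hence $\cR(U_{j+1})=\cO(\delta^{j+1}M^2/\lambda^3)$, and \eqref{E:SIZE} closes the induction. We take $U:=U_j$ for a fixed $j>21/\epsilon$.
\end{proof}

\section{The Linearized Equation}\label{S:LIN}

The linearization of $\cR$ at $U$ and the negative of its formal adjoint are
\[
  \cP v:=v_\tau-\bar MBv+\beta v_x,\qquad
  \cQ\phi:=\phi_\tau+B(\bar M\phi)+(\beta\phi)_x,
\]
where $\bar M:=1-U_x^2$ and $\beta:=2U_xBU$. By Proposition~\ref{P:APPROX},
\begin{equation}\label{E:COEF}
  \bar M=M+\cO(M/\lambda),\qquad\beta=-M_x+\cO(M/\lambda^2).
\end{equation}
In particular, $\frac34M\le\bar M\le2M$. For a weight $\omega>0$ we write
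\[
  \|f\|_\omega^2:=\int_I\int_0^{4\ell}\omega|f|^2\,dx\,d\tau,\qquad
  \|f\|_{4,\omega}:=\sum_{j=0}^4\|\partial_x^jf\|_\omega,
\]
and we omit $\omega$ if it equals one. Let $\cD$ be the set of smooth functions in $\cS$ that vanish near both ends of $I$. This section is devoted to the following estimate.

\begin{proposition}[Adjoint estimate]\label{P:ADJ}
Every $\phi\in\cD$ satisfies $\|\phi\|_4\le\ell^5\|\cQ\phi\|$.
\end{proposition}

\subsection{Frequency Localization}

We call a weight \emph{admissible} if $\ell^{-3}\le\omega\le\ell^3$ and $|(\log\omega)_x|\le C\kappa$. By Lemma~\ref{L:SHAPE}, this holds for $Y^\alpha M^{\pm1}$ with $0\le\alpha\le1$. A \emph{cutoff} is a smooth function $\chi$ on $\R$, independent of $\ell$, that differs from a constant only on a compact set. The corresponding Fourier multiplier $\Pi_\chi$ is a multiple of the identity plus convolution with a Schwartz function. The \emph{spectrum} of a periodic function is the set of frequencies that occur in its Fourier series in $x$.

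\begin{lemma}\label{L:MULT}
The following estimates hold, and they also hold at each fixed time.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\omega$ is admissible and $k$ is a fixed measure with finite moments of all orders, then $\|k*f\|_\omega\le2|k|(\R)\|f\|_\omega$.
\item If $g=\cO(M)$, then $\|[g,\Pi_\chi]f\|_{1/M}\le C\kappa\|f\|_M$.
\item If $g=\cO(1)$ and the spectrum of $f$ does not meet $\supp\chi'$, then $\|[g,\Pi_\chi]f\|\le C_N\ell^{-N}\|f\|$ for every $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translation by $z$ has norm at most $\frac32$ with respect to $\|\cdot\|_\omega$ if $|z|\le\kappa^{-1/2}$, and at most $\ell^3$ in general. The $|k|$-measure of $\{|z|>\kappa^{-1/2}\}$ decays faster than any power of $\ell$. This proves (i). The same splitting proves (ii), because $|g(x)-g(x-z)|\le C\kappa|z|M(x)$ for $|z|\le\kappa^{-1/2}$.

For (iii), expand $g(x-z)$ about $x$ to order $J$ in the convolution $\Pi_\chi(gf)$. The term of order $j\ge1$ is a multiple of $\partial_x^jg\,\Pi_{\chi^{(j)}}f$, which vanishes. The remainder has norm at most $C_J\kappa^J\|f\|$.
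\end{proof}

Applying (i) to a rescaled kernel, we obtain a weighted Bernstein inequality. There is an absolute constant $C_B\ge1$ such that, for fixed $\eta>0$ and admissible $\omega$,
\begin{equation}\label{E:BERN}
  \|f_x\|_\omega\le C_B\eta\|f\|_\omega\qquad\text{if $f$ has spectrum in }[-2\eta,2\eta].
\end{equation}
Since $B$ is symmetric and independent of time, every periodic $\psi$ that vanishes near the ends of $I$ satisfies
\begin{equation}\label{E:SQUARE}
  \|\psi_\tau\pm\bar MB\psi\|_{1/\bar M}^2=\|\psi_\tau\|_{1/\bar M}^2+\|B\psi\|_{\bar M}^2 .
\end{equation}
For the rest of the section, we fix $\phi\in\cD$ and abbreviate
\[
  G:=\|\cQ\phi\|_{1/M}+\ell^{-20}\|\phi\|_4 .
\]
The symbol $\xi^4-\xi^2$ of $B$ vanishes at $0$ and $\pm1$. The next lemma controls all other frequencies and allows us to treat these three separately.

\begin{lemma}\label{L:ELL}
Let $\chi$ be a cutoff. If $\chi$ vanishes near $\{0,\pm1\}$, then $\|\Pi_\chi\phi\|_{4,M}\le CG$. If $\chi'$ vanishes near $\{0,\pm1\}$, then $\|\cQ\Pi_\chi\phi\|_{1/M}\le CG$.
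\end{lemma}

\begin{proof}
By \eqref{E:COEF}, we have $\cQ=\partial_\tau+\bar MB+\sum_{j\le3}e_j\partial_x^j$ with $e_j=\cO(\kappa M)$. If $\tilde\chi$ is a cutoff equal to one on $\supp\chi'$, then Lemma~\ref{L:MULT} gives
\begin{equation}\label{E:COMM}
  \|\cQ\Pi_\chi\phi\|_{1/M}\le CG+C\kappa\|\Pi_{\tilde\chi}\phi\|_{4,M}.
\end{equation}
Thus the first assertion implies the second.

Let $\chi$ vanish near $\{0,\pm1\}$, and choose $\tilde\chi$ with the same property and $\tilde\chi=1$ on $\supp\chi$. For $\psi:=\Pi_\chi\phi$ and $j\le4$, we recover $\partial_x^j\psi$ from $B\psi$ by the multiplier $\tilde\chi(\xi)(i\xi)^j/(\xi^4-\xi^2)$. Up to an additive constant, this function lies in $H^N(\R)$ for every $N$, so Lemma~\ref{L:MULT}(i) applies to it. With \eqref{E:SQUARE} we obtain
\[
  \|\psi\|_{4,M}\le C\|B\psi\|_M\le C\|\cQ\psi\|_{1/M}+C\kappa\|\psi\|_{4,M}.
\]
We absorb the last term and use \eqref{E:COMM} to find
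\[
  \|\Pi_\chi\phi\|_{4,M}\le CG+C\kappa\|\Pi_{\tilde\chi}\phi\|_{4,M}.
\]
The same estimate applies to $\tilde\chi$. After a fixed number $J>20/\epsilon$ of iterations, the last term is at most $C\kappa^J\|\phi\|_4\le G$.
\end{proof}

Let $\chi_0$ be an even cutoff that is supported in $[-\eta,\eta]$ and equal to one near $0$, and let $\chi_+(\xi):=\chi_0(\xi-1)$. The number $\eta\le1/(4C_B)$ depends only on $\epsilon$. It will be fixed in the proof of Lemma~\ref{L:RIPPLE}. We record that on $[0,\ell]$, by \eqref{E:SIZE},
\begin{equation}\label{E:POT}
  \frac{M}{\lambda^4}\le\frac{C\kappa^2\Lambda^2}{MY^2}=C\kappa^2\Lambda^2\frac{Y_x}{Y^2}.
\end{equation}

\subsection{Long Waves}

\begin{lemma}\label{L:LONG}
The function $\psi:=\Pi_{\chi_0}\phi$ satisfies $\|\psi\|\le C\ell^3G$.
\end{lemma}

\begin{proof}
Note that $\psi\in\cD$. By symmetry, it suffices to integrate over $[0,\ell]$.

\medskip
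\textbf{Step~1.} We claim the Hardy inequality
\begin{equation}\label{E:HARDY}
  \int\frac{\psi^2}{MY^2}\,dx\le C\int M\psi_x^2\,dx+\frac{C}{r^2}\int\psi^2\,dx.
\end{equation}
Since $y\psi^2/Y^2$ vanishes at both endpoints,
\[
  \int\frac{y-r}{Y}\,\frac{\psi^2}{MY^2}\,dx=2\int\frac{y}{Y^2}\psi\psi_x\,dx\le2\int\frac{|\psi\psi_x|}{Y}\,dx .
\]
Where $y\ge3r$, we have $(y-r)/Y\ge\frac12$. Where $y\le3r$, we have $M\ge c$ by \eqref{E:ARTANH}, and hence $1/(MY^2)\le C/r^2$. Now \eqref{E:HARDY} follows from Young's inequality.

\medskip
\textbf{Step~2.} Multiplying $\cQ\psi$ by $\psi$ and integrating by parts, we get
\begin{multline*}
  -\frac12\frac{d}{d\tau}\int\psi^2\,dx+\int\bar M\psi_x^2\,dx\\
  =\int\Big(\bar M\psi_{xx}^2-2\bar M_{xx}\psi_x^2+\tfrac12\bar M_{xxxx}\psi^2
  -(\bar M_x+\beta)\psi\psi_x-\psi\,\cQ\psi\Big)\,dx .
\end{multline*}
By \eqref{E:BERN}, the first term on the right is at most $\frac18\int M\psi_x^2\,dx$. By \eqref{E:COEF}, both $\bar M_{xx}$ and $\bar M_x+\beta$ are $\cO(M/\lambda^2)$. Therefore
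\[
  -\frac{d}{d\tau}\int\psi^2\,dx+\int M\psi_x^2\,dx
  \le C\int\frac{M}{\lambda^4}\psi^2\,dx+2\int|\psi\,\cQ\psi|\,dx .
\]
Using \eqref{E:POT} and \eqref{E:HARDY}, we arrive at
\[
  -\frac{d}{d\tau}\int\psi^2\,dx\le\frac{C\kappa^2\Lambda^2}{r^2}\int\psi^2\,dx+2\int|\psi\,\cQ\psi|\,dx .
\]
We have $\int_Ir^{-2}\,d\tau\le C\Lambda$. Gronwall's inequality, started at the right end of $I$, thus gives $\|\psi\|\le CT\|\cQ\psi\|$. The claim follows from Lemma~\ref{L:ELL}.
\end{proof}

\subsection{Neutral Oscillations}

We begin with a weighted estimate for a Cauchy-Riemann operator. From now on,
\[
  \alpha:=1-\epsilon/2,\qquad\omega:=Y^\alpha .
\]

\begin{lemma}\label{L:CR}
Let $a\colon[0,\ell]\times I\to\mathbb C$ be smooth and vanish near the ends of $I$. Suppose that $a$ is real at $x=0$ and imaginary at $x=\ell$. Then, with norms taken over $[0,\ell]\times I$,
\begin{equation}\label{E:CR}
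  \|a_x\|_{\omega M}\le C_1\|a_\tau-2iMa_x\|_{\omega/M},\qquad
  \int_I\sup_x|a|^2\,d\tau\le Cw\|a_x\|_{\omega M}^2,
\end{equation}
where $C_1$ depends only on $\epsilon$.
\end{lemma}

\begin{proof}
Write $a=a_1+ia_2$ and $f:=a_\tau-2iMa_x=f_1+if_2$, so that
\[
  f_1=a_{1,\tau}+2Ma_{2,x},\qquad f_2=a_{2,\tau}-2Ma_{1,x}.
\]
Let $h:=\omega a_2$. The Jacobian $a_{1,\tau}h_x-a_{1,x}h_\tau=(a_{1,\tau}h)_x-(a_{1,x}h)_\tau$ has integral zero, because $h=0$ at $x=0$ and $a_1=0$ at $x=\ell$. Hence
\begin{equation}\label{E:TEST}
  \iint\Big(\frac{a_{2,\tau}h_\tau}{M}+4Ma_{2,x}h_x\Big)=\iint\Big(\frac{f_2h_\tau}{M}+2f_1h_x\Big).
\end{equation}
Since $M\omega_x=\alpha Y^{\alpha-1}$, the spatial derivative of the weight contributes with a good sign:
\[
  4\int_0^\ell M\omega_xa_2a_{2,x}\,dx=2\alpha\int_0^\ell Y^{\alpha-1}(a_2^2)_x\,dx
  \ge2\alpha(1-\alpha)\int_0^\ell\frac{\omega a_2^2}{MY^2}\,dx .
\]
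Define
\[
  X^2:=\|a_{2,\tau}\|_{\omega/M}^2+\|a_{2,x}\|_{\omega M}^2+\|a_2/Y\|_{\omega/M}^2 .
\]
By \eqref{E:REG}, we have $|\omega_\tau|\le C\kappa\Lambda^2\omega/Y$. The left-hand side of \eqref{E:TEST} is therefore at least $(2\alpha(1-\alpha)-C\kappa\Lambda^2)X^2$, while the right-hand side is at most $C\|f\|_{\omega/M}X$. Thus $X\le C\|f\|_{\omega/M}$. Since $2Ma_{1,x}=a_{2,\tau}-f_2$, the first estimate follows.

Each of $a_1,a_2$ vanishes at one endpoint. The second estimate thus follows from the Cauchy-Schwarz inequality and
\[
  \int_0^\ell\frac{dx}{\omega M}=\int_0^\ell Y^{-\alpha}Y_x\,dx\le\frac{\ell^{2(1-\alpha)}}{1-\alpha}=\frac{w}{1-\alpha}.\qedhere
\]
\end{proof}

\begin{lemma}\label{L:RIPPLE}
The function $\psi:=\Pi_{\chi_+}\phi$ satisfies $\|\psi\|\le C\ell^4G$.
\end{lemma}

\begin{proof}
We set $b:=e^{-ix}\psi$ and $a:=M^{3/2}b$, and proceed in three steps.

\medskip
\textbf{Step~1.} Since $\phi\in\cS$, its Fourier coefficients are real and its spectrum lies in $\frac\pi\ell(\mathbb Z+\frac12)$. Hence $\psi(-x)=\overline{\psi(x)}$ and $\psi(2\ell-x)=-\overline{\psi(x)}$. \emph{Because $\ell\in\pi\mathbb N$}, the function $a$ has the same symmetries. In particular, it is real at $0$ and imaginary at $\ell$. Thus \eqref{E:CR} applies, and by symmetry it also holds with norms over a full period.

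\medskip
\textbf{Step~2.} Conjugation with $e^{ix}$ gives
\[
  e^{-ix}\cQ\psi=b_\tau+\big(-2i\partial_x-5\partial_x^2+4i\partial_x^3+\partial_x^4\big)(\bar Mb)+(\partial_x+i)(\beta b).
\]
By \eqref{E:COEF}, the coefficient of $b_x$ on the right is $-2iM+\cO(M/\lambda)$, and that of $b$ is $-3iM_x+\cO(M/\lambda^2)$. The term $-3iM_xb$ is too large to be treated as an error. It is removed by the factor $M^{3/2}$, since
\[
  M^{3/2}(-2iMb_x-3iM_xb)=-2iMa_x .
\]
Using \eqref{E:REG}, we therefore obtain
\begin{equation}\label{E:GAUGE}
  |a_\tau-2iMa_x|\le|\cQ\psi|+C_2M\Big(\sum_{j=2}^4|\partial_x^ja|+\kappa|a_x|+\frac{|a|}{\lambda^2}\Big),
\end{equation}
where $C_2$ does not depend on $\eta$.

\medskip
\textbf{Step~3.} We estimate the right-hand side of \eqref{E:GAUGE} in $\|\cdot\|_{\omega/M}$. Since $\omega\le\ell^2$, Lemma~\ref{L:ELL} bounds the first term by $C\ell G$. For the last term, \eqref{E:POT} and $\alpha<1$ give $\int_0^\ell\omega M\lambda^{-4}\,dx\le C\kappa^2\Lambda^2$. By the second estimate in \eqref{E:CR},
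\[
  \|a/\lambda^2\|_{\omega M}^2\le C\kappa^2\Lambda^2w\|a_x\|_{\omega M}^2=C\kappa\Lambda^3\|a_x\|_{\omega M}^2 .
\]

For the higher derivatives, let $\chi$ be a cutoff that is supported in $[-2\eta,2\eta]$ and equal to one near $[-\eta,\eta]$. The spectrum of $b$ lies in $[-\eta,\eta]$, so $a-\Pi_\chi a=[M^{3/2},\Pi_\chi]b$. Lemma~\ref{L:MULT}(iii) and the product rule give $\|a-\Pi_\chi a\|_4\le C_N\ell^{-N}\|\phi\|_4$ for every $N$. Applying \eqref{E:BERN} to the derivatives of $\Pi_\chi a$, we find
\[
  \sum_{j=2}^4\|\partial_x^ja\|_{\omega M}\le3C_B\eta\|a_x\|_{\omega M}+CG .
\]

We now fix $\eta$ so small that $3C_1C_2C_B\eta\le\frac12$. Inserting \eqref{E:GAUGE} into \eqref{E:CR} and absorbing the terms that contain $a_x$, we obtain $\|a_x\|_{\omega M}\le C\ell G$. Finally, by \eqref{E:SIZE} and \eqref{E:CR},
\[
  \|\psi\|\le\ell^{3/2}\|a\|\le C\ell^{3/2}(\ell w)^{1/2}\|a_x\|_{\omega M}\le C\ell^4G.\qedhere
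\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:ADJ}]
We decompose
\[
  \phi=\Pi_{\chi_0}\phi+2\operatorname{Re}\Pi_{\chi_+}\phi+\Pi_\chi\phi,
\]
where $\chi(\xi):=1-\chi_0(\xi)-\chi_0(\xi-1)-\chi_0(\xi+1)$ vanishes near $\{0,\pm1\}$. The first two terms have bounded spectrum, so $\|\cdot\|$ controls $\|\cdot\|_4$ for them. Lemmas~\ref{L:ELL}, \ref{L:LONG}, and \ref{L:RIPPLE}, together with $M\ge1/\ell$, give
\[
  \|\phi\|_4\le C\ell^4G\le C\ell^{9/2}\|\cQ\phi\|+C\ell^{-16}\|\phi\|_4 .
\]
The last term can be absorbed.
\end{proof}

\section{Fast Coarsening Solutions}\label{S:PROOF}

We now correct $U$ to an exact solution. Let $\cX$ be the Banach space of functions $v\in\cS$ with $v(\cdot,0)=0$ and $\|v\|_\cX:=\|v_\tau\|+\|v\|_4<\infty$. From the identity $\frac{d}{d\tau}\int(v^2+v_{xx}^2)=2\int v_\tau(v+v_{xxxx})$ and Sobolev embedding, we have
\begin{equation}\label{E:EMB}
  \sup_\tau\|v(\cdot,\tau)\|_{H^2(0,4\ell)}+\sup|v|+\sup|v_x|\le C\|v\|_\cX .
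\end{equation}

\begin{lemma}[Right inverse]\label{L:INV}
There is a linear map $\cG$ from the square integrable functions in $\cS$ to $\cX$ such that
\[
  \|\cG F\|_\cX\le\ell^8\|F\|,\qquad\cP\cG F=F\quad\text{for }1<\tau<T+3 .
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{P:ADJ}, the functional $\cQ\phi\mapsto-\iint F\phi$ is well defined on $\cQ\cD$ and has norm at most $\ell^5\|F\|$. Let $u$ be its Riesz representative in the $L^2$-closure of $\cQ\cD$. Then $u\in\cS$ depends linearly on $F$, and $\|u\|\le\ell^5\|F\|$. Since $\cP$ commutes with the reflections about $0$ and $\ell$, we have $\cP u=F$ in the sense of distributions.

Choose a smooth $\zeta(\tau)$ with $|\zeta|+|\zeta'|\le C$ that vanishes near the ends of $I$ and equals one on $[1,T+3]$. Set $\cG F:=v:=\zeta u$, so that $\cP v=\zeta F+\zeta'u$. The operator $\cP$ has smooth coefficients and is uniformly parabolic in the variable $-\tau$. Standard $L^2$-regularity therefore gives $v\in\cX$. By \eqref{E:SQUARE} and $\bar M\ge c/\ell$,
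\[
  \|v\|_\cX\le C\big(\|v_\tau\|+\|Bv\|+\|v\|\big)\le C\ell\big(\|\cP v\|+\|v_x\|+\|v\|\big).
\]
Since $\|v_x\|^2\le\|v\|\,\|v\|_\cX$, we conclude that $\|v\|_\cX\le C\ell\|\cP v\|+C\ell^2\|v\|\le C\ell^7\|F\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:MAIN}]
We proceed in three steps.

\medskip
\textbf{Step~1.} We construct the solution. We have $\cR(U+v)=\cR(U)+\cP v+\cN(v)$, where
\[
  \cN(v):=(2U_x+v_x)v_xBv+v_x^2BU .
\]
The functions $U_x$ and $BU$ are uniformly bounded. By \eqref{E:EMB}, on the unit ball of $\cX$,
\[
  \|\cN(v)-\cN(v')\|\le C\big(\|v\|_\cX+\|v'\|_\cX\big)\|v-v'\|_\cX .
\]
Proposition~\ref{P:APPROX} gives $\|\cR(U)\|\le\ell^{-19}$. By Lemma~\ref{L:INV}, the map $v\mapsto-\cG(\cR(U)+\cN(v))$ is therefore a contraction of the ball $\{\|v\|_\cX\le\ell^{-10}\}$ into itself. Let $v$ be its fixed point. Then $V:=U+v$ satisfies $\cR(V)=0$ for $1<\tau<T+3$. Moreover,
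\begin{equation}\label{E:CLOSE}
  |V_x-n|\le C\kappa M,\qquad|U_{xx}|\le C\kappa M,\qquad|V-U_0|\le C\kappa\Lambda^3,
\end{equation}
where we have used $M\ge1/\ell$. In particular, $M/2\le1-V_x^2\le2M$.

Thus $V$ is a strong solution of a quasilinear equation that is uniformly parabolic in $-\tau$. Its coefficient $1-V_x^2$ is H\"older continuous, because $v\in\cX$. By Schauder theory \cite{Fr}, $V$ is smooth for $1<\tau<T+3$. We define
\[
  m(x_1,\dots,x_d,t):=V_x(x_1,T+2-t),\qquad0\le t\le T.
\]
This is a smooth periodic solution of \eqref{E:CH} with mean zero and $|m|<1$.

\medskip
\textbf{Step~2.} We prove \eqref{E:START}. If $t\le(1-\epsilon)T$, then $\tau\ge\epsilon\ell^2\Lambda^2$. Lemma~\ref{L:SHAPE} and \eqref{E:CLOSE} then give
\[
  |m|\le\ell/r+C\kappa\le C/\Lambda+C\kappa\le\epsilon .
\]
By \eqref{E:CLOSE} and \eqref{E:EMB}, we have $E_0\le\frac12+C\kappa^2$.

To bound $L_0$, note that $|n|\le\ell/r\le\frac12$, and hence $M\ge\frac34$, for $\tau\ge\ell^2$. All frequencies of $U_0$ have modulus at least $\pi/(2\ell)$, and $\cA U_0=0$. Therefore
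\[
  \frac{d}{d\tau}\fint U_0^2\le-\frac{2}{\ell^2}\fint U_0^2\qquad\text{for }\tau\ge\ell^2 .
\]
We integrate by parts in the definition of $L$ and use $|U_0|\le\ell$ and $T\ge\ell^2\Lambda^2$ to obtain
\[
  L_0\le\fint|V(\cdot,T+2)|\le\ell e^{1-\Lambda^2}+C\kappa\Lambda^3\le\epsilon .
\]

\medskip
\textbf{Step~3.} We prove \eqref{E:END}. The time $t=T$ corresponds to $\tau=2$. By \eqref{E:REG}, we have $|(\log M)_\tau|\le C\kappa^2$, so $M(\cdot,2)\le2M(\cdot,0)$. From \eqref{E:CLOSE}, \eqref{E:EMB}, and \eqref{E:DATA} we conclude that
\[
  E(T)\le\frac C\ell\int_0^\ell\frac{w}{w+x}\,dx+C\ell^{-20}\le C\Lambda\,\ell^{-1+\epsilon}.
\]
The last inequality in \eqref{E:THREE} then gives $1+L(T)\ge c\,\ell^{1-\epsilon}/\Lambda$. Since $T^{1/2-\epsilon}\le2\Lambda\ell^{1-2\epsilon}$, both estimates in \eqref{E:END} hold for large $T$.
\end{proof}

\end{document}
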